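\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pts}{\mathcal{P}}

\begin{document}

\title[Arithmetic Zariski tuples of lines]{Arithmetic Zariski tuples of lines:\\ exponential size and solvable Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the largest number of fundamental groups of complex arrangements of at most $n$ lines with a given combinatorics is $2^{\Theta(n)}$. The lower bound is reached by Galois conjugate arrangements. We also prove that any arrangement over a radical number field extends to an arrangement whose conjugates have pairwise non-isomorphic groups, complex conjugates excepted. Hence the maximal solvable quotient of $\mathrm{Gal}(\overline{\QQ}/\QQ)$ is detected, up to complex conjugation, by groups of line arrangements. Some fields with Galois group $S_{2^k}$ are treated as well.
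\end{abstract}

\maketitle

\section{Introduction}

Since O.~\textsc{Zariski}, one knows that two plane curves with the same combinatorics may be embedded differently in $\CC\PP^2$. Since J.-P.~\textsc{Serre}, one knows that conjugate varieties may have different fundamental groups. Both phenomena occur for unions of lines. G.~\textsc{Rybnikov}~\cite{Ryb} found two arrangements with the same combinatorics and non-isomorphic groups. Conjugate arrangements with different topologies, or \emph{arithmetic Zariski pairs}, appeared in~\cite{ACCM}. B.~\textsc{Guerville-Ball\'e}~\cite{Gue} then gave four arrangements of twelve lines, conjugate over the fifth cyclotomic field, with distinct oriented topologies. They provide two non-isomorphic groups~\cite{ACGM}.

Two later results go further. W.~\textsc{Cadegan-Schlieper}~\cite{Cad} (see the account in~\cite{GueLoop}) distinguished the ordered and oriented topologies of the conjugates of the reflection arrangement of $G(N,N,3)$. These tuples have fewer than $N$ members, for $3N$ lines. At the level of fundamental groups, the largest arithmetic tuples of lines that we know of are the triples of~\cite{GueLoop}; see also~\cite{Suc}. All these arithmetic examples are defined over abelian extensions of $\QQ$.

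This paper addresses the size of such tuples and the fields over which they exist. We obtain exponentially many conjugate arrangements with pairwise non-isomorphic groups, and we show that no faster growth is possible (Theorem~\ref{Thm_Growth}). We then separate all the conjugates of a suitable arrangement over any radical field, and over some non-solvable fields (Theorem~\ref{Thm_Fields}). In each tuple, the groups have the same profinite completion. The proofs use no computer, but our arrangements are large, and we do not improve the records for few lines.

One would like Theorem~\ref{Thm_Fields} for every number field. We do not prove this. Faithful actions of the whole absolute \textsc{Galois} group are known for surfaces~\cite{BCG,GJ} and for components of equisingular strata of curves with nodes and cusps~\cite{LP}. A profinite description of this group by hyperplane arrangements is given in~\cite{PT}.

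Section~\ref{Sec_Arr} contains the statements and attaches an arrangement to a finite system of conditions on a homeomorphism of the sphere. In Section~\ref{Sec_Tuples}, we add lines so that the group remembers the order of the arrangement, and we deduce the theorems from two results proved in Section~\ref{Sec_Inv}. The first of them turns an isomorphism of groups into a solution of the system. The second produces systems which have no solution between distinct conjugates.

\section{The arrangements}\label{Sec_Arr}

\subsection{Conjugate realizations}

For an arrangement $\B$ of lines in $\CC\PP^2$, let $M(\B)$ be the complement and $G(\B)$ its fundamental group. We write $m_L$ for a meridian of $L\in\B$, and $\B_P$ for the set of lines of $\B$ through a point $P$. An arrangement \emph{over} a number field $K$ is a finite set of lines of $\PP^2(K)$. Each embedding $\sigma:K\to\CC$ gives a complex arrangement $\B^\sigma$. The $\B^\sigma$ have the same combinatorics, and their groups have isomorphic profinite completions (see~\cite{Suc}). Complex conjugation gives $G(\B^\sigma)\cong G(\B^{\bar\sigma})$.

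The field $K$ is \emph{radical} if it is obtained from $\QQ$ by successive extensions $F\subset F(\alpha)$ with $\alpha^p\in F$ for some prime $p$.

\begin{thm}\label{Thm_Fields}
Let $K$ be a radical number field, or more generally a number field generated by a radical field and by roots of polynomials $X^{2^k}+X-1$, $k\geq1$. Every arrangement over $K$ is contained in an arrangement $\B$ over $K$ such that, for all embeddings $\sigma,\tau:K\to\CC$,
\[
G(\B^\sigma)\cong G(\B^\tau)\iff \sigma\in\{\tau,\bar\tau\}.
\]
\end{thm}

Every finite subset of the maximal solvable extension $\QQ^{\mathrm{solv}}\subset\CC$ of $\QQ$ lies in a radical field. So we get:

\begin{cor}
Let $\sigma\in\mathrm{Gal}(\overline\QQ/\QQ)$. If its restriction to $\QQ^{\mathrm{solv}}$ is neither the identity nor complex conjugation, then $G(\B)\not\cong G(\B^\sigma)$ for some line arrangement $\B$.
\end{cor}

\begin{rmk}
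A totally real multiquadratic field of degree $2^m$ gives $2^m$ conjugate complexified \emph{real} arrangements with pairwise non-isomorphic groups. The polynomial $X^{2^k}+X-1$ has \textsc{Galois} group $S_{2^k}$ (change $X$ to $-X$ and use~\cite{Osa}), so the theorem also covers non-solvable fields.
\end{rmk}

\begin{thm}\label{Thm_Growth}
For $k\geq2$, there is an arrangement of at most $76k+180$ lines over the $2^k$-th cyclotomic field whose conjugates have exactly $2^{k-2}$ fundamental groups up to isomorphism. If $z(n)$ is the largest number of pairwise non-isomorphic groups of realizations of one combinatorics with at most $n$ lines, then
\[
2^{\,n/76-6}\leq z(n)\leq 27^{\,n}.
\]
The same bounds hold for the number of topological types of pairs $(\CC\PP^2,\B)$.
\end{thm}

\subsection{Systems}

We write $f\simeq_S f'$ if two homeomorphisms of $\CC\PP^1$ are isotopic relative to $S$.

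Let $l=(l_1,\dots,l_N)$ be distinct functions $l_j(x)=u_j+c_jx$ whose graphs do not all pass through one point of $\CC\PP^2$. Let $S(l)$ consist of $\infty$ and of the $x$ at which two of them agree. A path $\delta$ from $x_0$ to $x_1$ in $\CC\PP^1\setminus S(l)$ gives a motion $l(\delta)$ of $N$ distinct points of $\CC$. Dragging the sphere along it gives a homeomorphism $\rho(\delta)$, defined up to isotopy relative to $l(x_0)\cup\{\infty\}$.

\begin{de}
A \emph{system} over $K$ is a finite set $Z\subset\PP^1(K)$ containing $0,1,\infty$, together with finitely many data of the following two kinds:
\begin{itemize}
\item a pair $(g,S)$, where $g\in\mathrm{PGL}_2(K)$ and $S\cup gS\subset Z$;
\item a triple $(l,x_0,x_1)$, where $l$ is as above with coefficients in $K$, the $x_i$ lie in $K\setminus S(l)$, and $Z$ contains $S(l)$, the $x_i$ and the $l_j(x_i)$.
\end{itemize}
Let $\tau,\sigma$ be embeddings, and identify $K$ with $\tau(K)$. A \emph{solution from $\tau$ to $\sigma$} is an orientation-preserving homeomorphism $h$ of $\CC\PP^1$ with $h(z)=\sigma(z)$ for $z\in Z$, such that
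\begin{align}
h\circ g&\simeq_S g^\sigma\circ h,\tag{P}\\
h\circ\rho(\delta)&\simeq_{l(x_0)\cup\{\infty\}}\rho^\sigma(h\delta)\circ h.\tag{M}
\end{align}
Here (P) is required for each pair, and (M) for each triple and each path $\delta$ from $x_0$ to $x_1$ avoiding $S(l)$. The map $\rho^\sigma$ is the one attached to $l^\sigma$.
\end{de}

These conditions can be read on paths. Let $\M_N$ be the space of $N$-tuples of distinct points of $\CC$ modulo affine maps. Two paths of $N$-tuples with the same ends are homotopic in $\M_N$ if and only if they drag the sphere to isotopic homeomorphisms, because the universal cover of $\M_N$ is the \textsc{Teichm\"uller} space. Choose an isotopy $h_t$ from the identity to $h$ fixing $0,1,\infty$. For a tuple $T$ of distinct finite points of $Z$, let $\beta_T$ be the path $h_t(T)$ in $\M_{|T|}$. Its homotopy class does not depend on the isotopy. If $g$ is affine and $S=T\cup\{\infty\}$, the conditions become
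\begin{equation}\label{Eq_Paths}
\text{(P)}\quad\beta_{gT}\simeq\beta_T,\qquad\qquad
\text{(M)}\quad l(\delta)\cdot\beta_{l(x_1)}\simeq\beta_{l(x_0)}\cdot l^\sigma(h\delta).
\end{equation}

\subsection{The arrangement of a system}

For a triple $(l,x_0,x_1)$, let $\Lambda(l,x_0,x_1)$ consist of the graphs of the $l_j$ and of the horizontal lines $y=l_j(x_i)$. A system is \emph{prepared} if:
\begin{itemize}
\item $|Z|\geq4$;
\item in each pair, $|S|\geq3$, and either $g$ is affine and $\infty\in S$, or $g(z)=1/z$ and $0\in S$;
\item for each triple, $Z$ contains the abscissae of the intersection points of $\Lambda(l,x_0,x_1)$.
\end{itemize}
Affine maps and $1/z$ generate $\mathrm{PGL}_2(K)$, and (P) passes to compositions and to subsets. So, after enlarging $Z$, the conditions of any system follow from those of a prepared one.

\begin{de}
For a prepared system $\D$, the arrangement $\A(\D)$ consists of the lines
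\[
x=z,\qquad y=z,\qquad x=zy\qquad(z\in Z),
\]
and of the graphs of the affine maps $g$ and of the functions $l_j$ occurring in $\D$. For $z=\infty$, the first two equations mean the line at infinity and the third means $y=0$. The centers of these three pencils are denoted by $O_1$, $O_2$, $O_3$.
\end{de}

\section{Zariski tuples}\label{Sec_Tuples}

An isomorphism of groups need not respect the order of the lines. Adding lines to remove symmetries is a device of~\cite{ACCM,Gue}, and controlling the action on homology by the combinatorics goes back to~\cite{Ryb,ACCM2}. We need a version which applies to any arrangement and has linear cost.

By evaluation on meridians, we identify each $H^1(M(\B^\sigma);\ZZ)$ with the group of vectors $\sum_{L\in\B}a_Le_L$ such that $\sum a_L=0$. Let $V_P$ be the complex span of those supported on $\B_P$.

\begin{lem}\label{Lem_Order}
Let $\A$ be a non-empty arrangement over $K$. Let $\Pts=\{P_1,\dots,P_r\}\subset\PP^2(K)$ contain its points of multiplicity at least $5$, and at least two points of each of its lines. There is an arrangement $\B\supset\A$ over $K$, with $|\B|\leq|\A|+18r+12$, having the following property. For every isomorphism $\phi:G(\B^\tau)\to G(\B^\sigma)$, the map $\phi^*$ preserves $V_P$ for all $P\in\Pts$, and multiplies all the vectors $e_L-e_{L'}$, $L,L'\in\A$, by one and the same sign.
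\end{lem}

\begin{proof}
Choose successively points $R_1,\dots,R_r,Q_1,Q_2$ in $\PP^2(K)$. Join $R_i$ to $P_i$, and to $R_{i-1}$ if $i>1$. Join $Q_1$ to all the $P_i$ and $R_i$. Join $Q_2$ to all of them and to $Q_1$. Call the $2r+2$ points $P_i,R_i,Q_j$ \emph{heavy}. Each new point is taken off the existing lines, and off the lines through two points which are already singular or heavy. Thus we add $6r$ lines, each containing exactly two heavy points, and all other points that we create are double.

Add at most six generic lines through each heavy point, so that its multiplicity becomes at least $5$ and its residue modulo $5$ tells which of the sets
\[
\Pts,\quad\{R_1\},\quad\{R_2,\dots,R_r\},\quad\{Q_1\},\quad\{Q_2\}
\]
contains it. This defines $\B$.

The first resonance variety of $M(\B^\sigma)$ depends only on the group. Its components are the $V_P$, for $P$ of multiplicity at least $3$, and non-local components~\cite{FY}. The latter have dimension at most $3$ by~\cite{Yuz}. Hence $\phi^*$ permutes the $V_P$ with $P$ heavy, and it respects the five sets above.

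Let $P,Q,R$ be distinct heavy points. A vector of $V_P\cap(V_Q+V_R)$ is supported on the lines $PQ$ and $PR$. It follows that this space is non-zero exactly when $P,Q,R$ are the vertices of a triangle with sides in $\B$, and that it is then spanned by $e_{PQ}-e_{PR}$. Taking $R=Q_1$, we see that the permutation preserves the relation of being joined by a line of $\B$. So it fixes $R_1,R_2,\dots,R_r$ in turn, and then each $P_i$.

For every such triangle, $e_{PQ}-e_{PR}$ is therefore an eigenvector of $\phi^*$, with eigenvalue $\pm1$ by integrality. If two independent eigenvectors differ by an eigenvector, the three eigenvalues agree. Apply this to the vectors $u_P=e_{Q_1P}-e_{Q_1Q_2}$, for heavy $P\neq Q_1,Q_2$. If $P$ and $P'$ are joined, then $u_P-u_{P'}$ is an eigenvector. By connectedness, all the $u_P$ have the same eigenvalue $\varepsilon$. Now let $L\in\A$ contain $P\neq P'$ in $\Pts$. The eigenvectors $e_L-e_{Q_1P}$ and $e_L-e_{Q_1P'}$ differ by $u_{P'}-u_P$, so their eigenvalue is $\varepsilon$. Thus $e_L-e_{Q_1Q_2}$ has eigenvalue $\varepsilon$ for every $L\in\A$.
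\end{proof}

The next two results are proved in Section~\ref{Sec_Inv}.

\begin{thm}\label{Thm_Invariant}
Let $\D$ be a prepared system. Apply Lemma~\ref{Lem_Order} to an arrangement $\A\supset\A(\D)$ and a set $\Pts\supset\{O_1,O_2,O_3\}$. If $G(\B^\tau)\cong G(\B^\sigma)$, then $\D$ has a solution from $\tau$ to $\sigma$ or from $\tau$ to $\bar\sigma$.
\end{thm}

\begin{propo}\label{Propo_Systems}
Let $\theta\in K$ lie in a radical subfield, or be a root of $X^{2^k}+X-1$ with $k\geq1$. For each embedding $\tau$, there is a system which has a solution from $\tau$ to $\sigma$ only if $\sigma(\theta)=\tau(\theta)$.
\end{propo}

\begin{proof}[Proof of Theorem~\ref{Thm_Fields}]
Take the union of the systems of Proposition~\ref{Propo_Systems}, over all $\tau$ and a finite set of such generators $\theta$ of $K$. Replace it by a prepared system $\D$. Then $\D$ has a solution from $\tau$ to $\sigma$ only if $\sigma=\tau$. Apply Theorem~\ref{Thm_Invariant} to the union of $\A(\D)$ and the given arrangement.
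\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Growth}]
Let $\zeta$ be a primitive $2^k$-th root of unity and $a_j=\zeta^{2^j}$, so that $a_k=1$. Let $\D$ consist of $Z=\{0,\infty,a_0,\dots,a_k\}$ and of the pairs
\[
\bigl(z\mapsto a_jz,\ \{0,1,a_j,\infty\}\bigr),\qquad 0\leq j<k.
\]
Given a solution from $\tau$ to $\sigma$, let $\ell_j$ be the variation of $\log h_t(a_j)$ for $t\in[0,1]$. By~\eqref{Eq_Paths}, the paths $h_t(a_j)$ and $h_t(a_{j+1})/h_t(a_j)$ are homotopic in $\CC^*$. So $\ell_{j+1}=2\ell_j$. As $\ell_k=0$, we get $\ell_0=0$, and $\sigma(\zeta)=e^{\ell_0}\tau(\zeta)=\tau(\zeta)$.

The arrangement $\A(\D)$ has at most $4k+6$ lines. Each contains some $O_i$, so the other points have multiplicity at most $3$. We may thus take $r\leq4k+9$, which gives $|\B|\leq76k+180$. By Theorem~\ref{Thm_Invariant}, the $2^{k-1}$ conjugates of $\B$ have exactly $2^{k-2}$ groups. The lower bound follows with $k=\lfloor(n-180)/76\rfloor$ if $n\geq440$, and it is trivial otherwise.

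The ordered realizations of a combinatorics with $n$ lines, given by linear forms, make up a \textsc{Zariski} open subset of a set defined by cubic equations in $\CC^{3n}$. Such a set has at most $3^{3n}$ irreducible components, by the \textsc{B\'ezout} inequality~\cite[Proposition~2.3]{HS}. Hence the realization space has at most $27^n$ connected components. The topological type is constant on each of them~\cite{Ran}.
\end{proof}

An upper bound on the number of components which depends on the combinatorics can be found in~\cite{GV}.

\section{From groups to homeomorphisms of the sphere}\label{Sec_Inv}

We use the following classical facts on a sphere with at least three punctures; see~\cite{FM}.
\begin{itemize}
\item Isotopy classes of orientation-preserving homeomorphisms correspond bijectively to outer isomorphisms of fundamental groups preserving the positive loops around the punctures (\textsc{Dehn--Nielsen--Baer}).
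\item Pushing an extra point embeds the fundamental group in the mapping class group (\textsc{Birman}).
\item Consider a \emph{multitwist}, that is, a product of positive \textsc{Dehn} twists about disjoint essential curves. A closed curve whose homotopy class it fixes can be homotoped off these curves. A mapping class commuting with it preserves their union.
\end{itemize}

\subsection{Construction of the solution}

We prove Theorem~\ref{Thm_Invariant}. We drop $\tau$ from the notation and mark with a prime the objects attached to $\sigma$. Let $\phi:G(\B)\to G(\B')$ be an isomorphism. Complex conjugation reverses all meridians. So, replacing $\sigma$ by $\bar\sigma$ if necessary, we assume that the sign in Lemma~\ref{Lem_Order} is $+1$.

For $L\in\B$, let $D_L\subset G(\B)$ be the image of the group of the boundary of a tubular neighbourhood of the smooth part of $L$. It centralizes $m_L$. For $P\in\Pts$, the group $F_P=G(\B_P)$ is free, and it is the quotient of $G(\B)$ by the meridians of the lines missing $P$.

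If $P\notin L$, then $D_L$ surjects onto $F_P$. Since $\phi^*V_P=V_P$, the image of $\phi(D_L)$ in $F'_P$ spans $H_1(F'_P;\CC)$. It is thus not cyclic, its centralizer is trivial, and $\phi(m_L)$ dies in $F'_P$. The same holds for $\phi^{-1}$. Therefore $\phi$ induces an isomorphism $\phi_P:F_P\to F'_P$.

\begin{lem}\label{Lem_Fibered}
Let $P\in\Pts$ lie on a line of $\A$. Let $\Lambda\subset\A$ be a set of lines missing $P$, not all concurrent, whose intersection points lie on lines of $\B_P$. Then $\phi$ induces an isomorphism $G(\B_P\cup\Lambda)\to G(\B'_P\cup\Lambda')$ lying over $\phi_P$.
\end{lem}

\begin{proof}
Projection from $P$ makes $M(\B'_P\cup\Lambda')$ a fiber bundle. It gives an exact sequence
\[
1\to\Phi'\to G(\B'_P\cup\Lambda')\to F'_P\to1,
\]
where the fiber is a plane with one puncture for each line of $\Lambda$. The monodromy around a line of $\B'_P$ is a multitwist. It has one \emph{vanishing curve} for each intersection point of $\Lambda'$ on that line, and this curve encloses the punctures of the lines through the point. These curves are essential, since the lines are not all concurrent.

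Let $L\notin\B_P\cup\Lambda$, and let $w$ be the image of $\phi(m_L)$. By symmetry it suffices to show $w=1$. We know that $w\in\Phi'$. Evaluating the classes $e_{L_1}-e_{L_0}$, with $L_1\in\Lambda$ and $L_0\in\A_P$, shows that $w$ is zero in $H_1(\Phi')$. Moreover $w$ commutes with the image of $\phi(D_L)$, which surjects onto $F'_P$. So the whole monodromy fixes the conjugacy class of $w$ in $\Phi'$.

Suppose $w\neq1$. Being null-homologous, $w$ is not a power of a loop around a puncture or around infinity. It is therefore represented by a closed geodesic, disjoint from all vanishing curves. The subsurface that it fills has an essential boundary curve $c$, also disjoint from them. This curve encloses a set $X\subset\Lambda$ with $2\leq|X|<|\Lambda|$. Let $L_1\in X$ and $L_2\in\Lambda\setminus X$. The vanishing curve of $L_1\cap L_2$ encloses both punctures and misses $c$, so it encloses $X$. Thus the lines of $X$ have a common point, and every $L_2$ passes through it. This is a contradiction.
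\end{proof}

\begin{lem}\label{Lem_Persp}
Let $P\neq Q$ be in $\Pts$, and let $\Delta\in\A$ miss both. Let $S\subset\Delta$ be a set of at least three points, containing $\Delta\cap PQ$, such that $Ps,Qs\in\A$ for all $s\in S$. Put $\Sigma=\Delta\setminus S$, and view $\pi_1\Sigma$ as a quotient of $F_P$ and of $F_Q$ by projection. Then $\phi_P$ and $\phi_Q$ induce isomorphisms $\theta_P,\theta_Q:\pi_1\Sigma\to\pi_1\Sigma'$, which differ by an inner automorphism.
\end{lem}

\begin{proof}
Apply Lemma~\ref{Lem_Fibered} to $P$ and to the set made of $\Delta$ and the lines $Qs\neq PQ$. The fiber is $\Sigma$ minus a point, and the monodromy pushes this point. So the kernel of the outer action of $F_P$ on the group of the fiber is the kernel of $F_P\to\pi_1\Sigma$. It is thus respected by $\phi_P$. This gives $\theta_P$, and $\theta_Q$ is obtained in the same way.

The two projections embed $M(\B')$ in the complement of the diagonal of $\Sigma'\times\Sigma'$. The loop $\phi(m_\Delta)$ is null-homotopic in this product, because $m_\Delta$ is so in $\Sigma\times\Sigma$. Lift it to the universal cover, which is contractible. The lifts of the diagonal are indexed by $s\in\pi_1\Sigma'$, and $(a,b)$ acts on them by $s\mapsto asb^{-1}$. The linking numbers of the loop with these lifts form a function with finite support. This function is not zero, since its sum is the value $1$ of $e_\Delta-e_{PQ}$ on $\phi(m_\Delta)$. It is invariant under the image of $\phi(D_\Delta)$, which is $\{(\theta_Pa,\theta_Qa)\mid a\in\pi_1\Sigma\}$ for a base point near $\Delta$.

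Hence, for some $s$, we have $\theta_P(a)=s\,\theta_Q(a)s^{-1}$ on a subgroup of finite index. Roots are unique in a free group, so this holds for all $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Invariant}]
\emph{The homeomorphism.} Parametrize the three pencils by $x$, $y$ and $x/y$. Apply Lemma~\ref{Lem_Persp} to $(O_1,O_2,\{y=x\})$ and to $(O_1,O_3,\{y=1\})$, with $S$ the set of points of abscissa in $Z$. It shows that the three maps $\phi_{O_i}$ induce the same outer isomorphism
\[
\theta:\pi_1(\CC\PP^1\setminus Z)\to\pi_1(\CC\PP^1\setminus\sigma Z).
\]
We may also omit from $S$ any $z\neq\infty$ in the first application, and any $z\neq0$ in the second. So, for every $z\in Z$, $\theta$ sends the normal closure of the loop around $z$ onto that of the loop around $\sigma z$. In a free group, two elements with the same normal closure are conjugate up to inversion (\textsc{Magnus}, \cite[Proposition~II.5.8]{LS}). The action on cohomology excludes the inversion. Thus $\theta=h_*$ for an orientation-preserving homeomorphism $h$ with $h(z)=\sigma z$ on $Z$.

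\emph{Condition (P).} Apply Lemma~\ref{Lem_Persp} to $(O_1,O_2,\{y=g(x)\})$ if $g$ is affine, and to $(O_2,O_3,\{x=1\})$ if $g(z)=1/z$.

\emph{Condition (M).} Let $\Lambda=\Lambda(l,x_0,x_1)$, and let $\Lambda_1\subset\Lambda$ be the set of graphs. For $x\notin Z$, let $\Phi_x$ be the group of the vertical line over $x$ punctured by $\Lambda$. Lemma~\ref{Lem_Fibered}, applied to $O_1$ and $\Lambda$, gives an isomorphism between the groups of two fibers which intertwines the monodromies through $h_*$. Transporting it, we get outer isomorphisms $\psi_x:\Phi_x\to\Phi'_{h(x)}$. They turn transport along any path $\delta$ into transport along $h\delta$. They descend to two quotients.
\begin{enumerate}
\item By Lemma~\ref{Lem_Fibered} for $\Lambda_1$, they induce outer isomorphisms
\[
\bar\psi_x:\pi_1(\CC\setminus l(x))\to\pi_1(\CC\setminus l^\sigma(hx)).
\]
This family extends by transport to all $x\notin S(l)$, and it still commutes with transport.
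\item Fix $i\in\{0,1\}$, and keep only the horizontal lines $y=l_j(x_i)$. On the resulting quotient $\pi_1(\CC\setminus l(x_i))$, the map $\psi_x$ induces $h_*$, because $\phi_{O_2}$ does.
\end{enumerate}
It suffices to prove $\bar\psi_{x_i}=h_*$. Indeed, the two sides of (M) then induce the same outer isomorphism.

Take $x$ close to $x_i$. In the fiber over $x$, let $\Omega$ be the complement of small discs around the points at which $\Lambda$ meets the fiber over $x_i$. Define $\Omega'$ likewise over $h(x)$. The monodromy around $x_i$ is the multitwist about the boundaries of those discs which contain several punctures. It fixes each conjugacy class coming from $\pi_1\Omega$. So each element of $\psi_x(\pi_1\Omega)$ has its conjugacy class fixed by the corresponding multitwist, and is conjugate into the group of $\Omega'$ or of one punctured disc.

A finitely generated group acting on a tree has a fixed vertex as soon as each of its elements has one~\cite[I.6.5]{Ser}. Hence the whole group $\psi_x(\pi_1\Omega)$ is conjugate into the group of a single piece. This piece is not a disc, since a disc has cyclic image in the quotient (2), whereas $\pi_1\Omega$ surjects onto it. So $\psi_x(\pi_1\Omega)\subset\pi_1\Omega'$ up to conjugation. Finally, the maps from $\pi_1\Omega$ onto $\pi_1(\CC\setminus l(x_i))$ given by (1) and by (2) coincide, and the same is true for $\Omega'$. Therefore $\bar\psi_{x_i}=h_*$.
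\end{proof}

\subsection{Computation of the solutions}

We now prove Proposition~\ref{Propo_Systems}. We regard $K$ as a subfield of $\CC$ through $\tau$.

\begin{de}
A finite set $T\subset K$ containing $0,1$ is \emph{rigid} if there is a system with $T\subset Z$ such that, for every $\sigma$, every solution from $\tau$ to $\sigma$ fixes $T$ pointwise and has $\beta_T$ null-homotopic. A subfield is rigid if all such finite subsets of it are.
\end{de}

Systems can be merged, so any finite number of conditions may be used in a proof of rigidity. The first case of Proposition~\ref{Propo_Systems} follows from Lemmas~\ref{Lem_Q} and~\ref{Lem_Radical}, by which radical fields are rigid.

\subsubsection{Rational numbers}

Let $n\geq2$ and $l(x)=(1,2,\dots,n,x,x+1)$. Then $S(l)=\{0,1,\dots,n,\infty\}$.

\begin{lem}\label{Lem_Inj}
The morphism $l_*:\pi_1(\CC\setminus\{0,\dots,n\})\to\pi_1\M_{n+2}$ is injective.
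\end{lem}

\begin{proof}
Take the base point $x$ in the upper half-plane, and put $y=x+1$. The group $\pi_1\M_{n+2}$ is a mapping class group fixing $y$. It acts, preserving orientation, on the circle at infinity of the universal cover of $\CC\setminus\{1,\dots,n,x\}$ based at $y$. An arc from $y$ to a puncture or to $\infty$ defines a point of this circle. Our convention is that a loop $\lambda$ of the point $y$ alone acts by $R\mapsto\lambda\cdot R$.

Consider the segments $X=[y,x]$ and $A_j=[y,j]$ for $1\leq j\leq n$, and the half-lines $R_j$ from $y$ through $j+\frac12$ for $0\leq j\leq n$. They have disjoint interiors and are pairwise non-homotopic. So they give distinct points, in the cyclic order
\[
R_0,\ A_1,\ R_1,\ \dots,\ A_n,\ R_n,\ X.
\]
Let $\mu_k$ be the clockwise loop around $k$ which follows $[x,k]$, and let $a_k=l_*\mu_k$. It pushes $x$ around $k$ and $y$ around $k+1$, along disjoint parallel segments. The first push is trivial if $k=0$, and the second is trivial if $k=n$. The segment $[x,k]$ misses $R_k$, and it misses $A_{k+1}$ when $k<n$. Hence
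\[
a_k(R_k)=R_{k+1},\quad a_k(A_{k+1})=A_{k+1}\quad(k<n),\qquad a_n(R_n)=R_n.
\]
The product $\mu_n\cdots\mu_0$ is a large circle, along which the segment $X$ moves without meeting $1,\dots,n$. So $b=(a_n\cdots a_0)^{-1}$ fixes $X$, and it sends $R_n$ to $R_0$.

The elements $a_0,\dots,a_{n-1},b$ are the images of a free basis. Each such element $a$ fixes one point $p$ of our list, and sends its predecessor $R$ to its successor $R'$. Put $J(a^{-1})=(R,p)$ and $J(a)=(p,R')$. These $2n+2$ open intervals are disjoint, and $a^{\pm1}$ sends all of them except $J(a^{\mp1})$ into $J(a^{\pm1})$. By the ping-pong argument, no non-empty reduced word acts trivially.
\end{proof}

\begin{lem}\label{Lem_Q}
The field $\QQ$ is rigid.
\end{lem}

\begin{proof}
By (P), it suffices to treat the sets $\{0,\dots,n\}$. The case $n=1$ is clear. Let $n\geq2$. By induction and (P), we may assume that $\beta_{(1,\dots,n)}$ is trivial. Impose (M) for $l$, with $x_0=x_1=n+1$. For the loop $\beta=\beta_{(1,\dots,n+2)}$, it gives
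\[
l_*(h_*\delta)=\beta^{-1}\,l_*(\delta)\,\beta\qquad\text{for all }\delta\in\pi_1(\CC\setminus\{0,\dots,n\},x_0).
\]
Let $w:\pi_1\M_{n+2}\to\ZZ$ be the winding number of $(z_{n+2}-z_{n+1})/(z_2-z_1)$. Impose (P) for $z\mapsto n+3-z$ on $\{1,2,n+1,n+2,\infty\}$. It gives $w(\beta)=-w(\beta)$. So $\beta$ lies in the subgroup $N$ of classes killed both by $w$ and by forgetting the last two points. The image of $l_*$ also lies in $N$.

Let $\mu$ be a loop around $\infty$. Compose $h_*$ with an inner automorphism so that it fixes $\mu$, and multiply $\beta$ by the corresponding element of the image of $l_*$. Then $\beta\in N$ commutes with $l_*\mu$. Now $l_*\mu=(T_1T_2)^{\pm1}$, where $T_1$ and $T_2$ are the twists about disjoint curves enclosing the first $n$ points and the last two. So $\beta$ preserves both curves. Two of the three complementary pieces are pairs of pants. The class induced on the third piece is the one obtained by forgetting the last two points, and it is trivial. Thus $\beta=T_1^iT_2^j$, and $w(\beta)=0$ gives $i=j$.

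So $\beta$ is a power of $l_*\mu$. By Lemma~\ref{Lem_Inj}, $h_*$ is inner. Hence $h$ is isotopic to the identity relative to $\{0,\dots,n,\infty\}$.
\end{proof}

\subsubsection{Radical extensions}

\begin{lem}\label{Lem_Linear}
Let $F\subset K$ be a rigid field, $V\subset K$ an $F$-subspace, and $T\subset V$ a finite set containing $0,1$. There is a system such that, for every solution from $\tau$ to any $\sigma$, the following holds. The embedding $\sigma$ is the identity on $F$, and $\beta_T$ is homotopic to $\gamma_t(T)$ for some path of $F$-linear maps $\gamma_t:V\to\CC$ from the inclusion to $\sigma|_V$, with $\gamma_t$ injective on $T$ and $\gamma_t(1)=1$.
\end{lem}

\begin{proof}
We may enlarge $T$. If $V=F$, add a primitive element to $T$ and take the constant path. Otherwise write $V=V'\oplus Fv$ with $1\in V'$, assume $v\in T$, and argue by induction on the dimension.

Write the elements of $T$ as $u_j+c_jv$, with $u_j\in V'$ and $c_j\in F$. Put $l_j(x)=u_j+c_jx$. These functions include $0$, $1$ and $x$, so their graphs are not concurrent. The finite points of $S(l)$ lie in $V'$. Choose $x_0\in\QQ\setminus S(l)$, and impose (M) for $(l,x_0,v)$.

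Apply the induction hypothesis to a set $T'\subset V'$ containing the finite points of $S(l)$, the $u_j$, the point $x_0$ and the $l_j(x_0)$. It gives a path $\gamma'_t$. Since $\gamma'_t(T')\simeq\beta_{T'}$, we can choose the isotopy $h_t$ so that $h_t=\gamma'_t$ on $T'$. Extend $\gamma'_t$ to an $F$-linear map $\gamma_t$ on $V$ by $\gamma_t(v)=h_t(v)$.

The functions $l_j^t(x)=\gamma'_t(u_j)+c_jx$ are distinct, and $S(l^t)=h_t(S(l))$ by $F$-linearity. Let $\delta$ be a path from $x_0$ to $v$ avoiding $S(l)$. Then $(s,t)\mapsto l^t(h_t\delta(s))$ is a square of tuples of distinct points. Its sides give
\[
l(\delta)\cdot\gamma_t(T)\simeq\beta_{l(x_0)}\cdot l^\sigma(h\delta).
\]
Comparing with~\eqref{Eq_Paths}, we get $\gamma_t(T)\simeq\beta_T$.
\end{proof}

The next proof combines fiber-type arrangements~\cite{FR} with a classical degree argument from \textsc{Smith} theory.

\begin{lem}\label{Lem_Radical}
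Let $F\subset K$ be a rigid field, and let $\alpha\in K\setminus F$ satisfy $\alpha^p\in F$ with $p$ prime. Then $F(\alpha)$ is rigid.
\end{lem}

\begin{proof}
Let $W=\mathrm{Hom}_F(F(\alpha),\CC)$, of dimension $d\geq2$. For a finite set $E\subset F(\alpha)^*$, put
\[
U_E=\{[w]\in\PP(W)\mid w(a)\neq0\text{ for all }a\in E\}.
\]
The map $g:w\mapsto w(\alpha\,\cdot)$ has the $F$-embeddings of $F(\alpha)$ as a basis of eigenvectors. The eigenvalues are distinct and have the same $p$-th power. So $g$ acts on $\PP(W)$ with order $p$ and with isolated fixed points. Let $e$ be the fixed point given by the inclusion.

\emph{Step 1. For each $E$, there are an aspherical $U_{E^+}\subset U_E$ and a finite set $T\supset\{0,1\}$ with the following property. Two paths in $\PP(W)$ with the same ends, injective on $T$ and homotopic in $\M_{|T|}$, are homotopic in $U_E$.}

Take an $F$-basis $v_1=1,v_2,\dots,v_d$, and let $V_i$ be the span of $v_1,\dots,v_i$. Choose finite sets $S_i\subset V_{i-1}$, for $i=d,\dots,2$ in this order, as follows. Every element of $V_i\setminus V_{i-1}$ which lies in $E$, or is a difference of two elements of some $S_j$ with $j>i$, must be an $F$-multiple of $v_i-s$ for some $s\in S_i$. Let $E^+$ consist of $1$ and all these $v_i-s$. Then $U_{E^+}\subset U_E$.

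Normalize $w(1)=1$. The coordinates $w(v_i)$ present $U_{E^+}$ as a tower of bundles with fibers $\CC\setminus w(S_i)$, so it is aspherical. Consider the map $w\mapsto\bigl(w(S_i\cup\{v_i\})\bigr)_i$ to a product of ordered configuration spaces of $\CC$. The group of the $i$-th fiber injects in that of the $i$-th factor. By induction along the tower, the map is injective on $\pi_1$. So $T=\{0,1\}\cup\bigcup_i(S_i\cup\{v_i\})$ works, as does any larger set.

\emph{Step 2. An invariant path.} Let $T_0\subset F(\alpha)$ be the set to be proved rigid. Replacing a set $E$ by $\bigcup_{0\leq j<p}\alpha^jE$ makes $U_E$ invariant under $g$. By Step 1, we can thus find invariant sets $X_0\supset X_1\supset\dots\supset X_{2d}$ of the form $U_E$ such that the points of $X_0$ are injective on $T_0$, and each inclusion factors through an aspherical space.

Let $T\supset T_0$ be given by Step 1 for $X_{2d}$. Impose the conditions of Lemma~\ref{Lem_Linear} for $V=F(\alpha)$ and $T\cup\alpha T$, and (P) for $z\mapsto\alpha z$ on $T\cup\{\infty\}$. A solution gives a path $\gamma$ from $e$ to the fixed point $[\sigma]$, with
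\[
(g\gamma)_t(T)=\gamma_t(\alpha T)\simeq\beta_{\alpha T}\simeq\beta_T\simeq\gamma_t(T).
\]
So $g\gamma\simeq\gamma$ in $X_{2d}$.

\emph{Step 3. The path $\gamma$ is a null-homotopic loop in $X_0$.} Let $Y_i$ be the universal cover of $X_i$, seen as the set of classes of paths from $e$. The group $\ZZ/p=\langle g\rangle$ acts on it. The maps $Y_{i+1}\to Y_i$ are equivariant. They are null-homotopic, since they factor through contractible spaces. The class $y$ of the constant path and the class $y'$ of $\gamma$ are fixed points. Suppose that $y\neq y'$ in $Y_0$.

Let $H$ be the tangent space at $e$. Let $H'=H\oplus\CC$, where $g$ acts on $\CC$ by a primitive $p$-th root of unity. The action on $H'\setminus\{0\}$ is free. So the sphere $S^{H'}=H'\cup\{\infty\}$ has an invariant cell structure with two fixed vertices $0,\infty$, and free orbits of cells of dimensions $1$ to $2d$.

Send $0$ to $y$ and $\infty$ to $y'$. By induction on $k$, this extends to an equivariant map from the $k$-skeleton to $Y_{2d-k}$. Indeed, the attaching maps become null-homotopic in the next space, and one extends over one cell in each orbit. We obtain an equivariant map $S^{H'}\to Y_0$. Now collapse the complement of a small invariant ball around $y$ which misses $y'$. This gives an equivariant map
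\[
f:S^{H'}\to Y_0\to S^H\subset S^{H'}
\]
fixing $0$ and $\infty$. It is not onto, so its \textsc{Lefschetz} number is $1$. Compute this number on the chains of an equivariant cellular approximation. The vertices contribute $2$, and the free cells contribute a multiple of $p$. So $1\equiv2\pmod p$, which is absurd.

Thus $y=y'$ in $Y_0$. This means that $\sigma$ is the identity on $F(\alpha)$ and that $\gamma$ is null-homotopic in $X_0$. Hence $\beta_{T_0}\simeq\gamma_t(T_0)$ is null-homotopic.
\end{proof}

\subsubsection{Roots of trinomials}

The remaining case is a contraction argument, modelled on the uniqueness part of \textsc{Thurston}'s theorem on postcritically finite maps~\cite{DH}.

We use \textsc{Teichm\"uller}'s theorem~\cite[Chapter~11]{FM}. The class of $h$ relative to a finite set $S$, $|S|\geq3$, contains a unique map of least dilatation. A non-conformal map is this extremal map if and only if its \textsc{Beltrami} coefficient is $c\,\bar q/|q|$, where $0<c<1$ and $q$ is a meromorphic quadratic differential whose poles are simple and lie in $S$. Write $D(u)$ for the least dilatation when $S=\{0,1,\infty,u\}$.

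\begin{proof}[End of the proof of Proposition~\ref{Propo_Systems}]
Let $u\in K\setminus\{0,1,-1\}$. Impose (P) for the involution $\iota(z)=u^2/z$ on the invariant set $S=\{0,1,\infty,u,u^2\}$. By uniqueness, the extremal map $f$ for $S$ satisfies $f\iota=\iota^\sigma f$. If $f$ is conformal, then $D(u)=D(u^2)=1$.

Otherwise its differential $q$ is $\iota$-invariant. It has even order at the fixed point $u$, hence no pole there. Since $q$ has at least four poles, they are exactly $0,1,\infty,u^2$. So $f$ is extremal for $\{0,1,\infty,u^2\}$, but not for $\{0,1,\infty,u\}$. In all cases $D(u)\leq D(u^2)$, with equality only if $D(u)=1$.

Let $\theta^{2^k}=1-\theta$. As $\theta^{2^k}\neq0,1$, the above applies to $u=\theta^{2^j}$ for $0\leq j<k$. Impose also (P) for $z\mapsto1-z$ on $\{0,1,\infty,\theta\}$. Then
\[
D(\theta)\leq D(\theta^2)\leq\dots\leq D(\theta^{2^k})=D(1-\theta)=D(\theta).
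\]
So $D(\theta)=1$. A conformal map fixing $0,1,\infty$ is the identity, and therefore $\sigma(\theta)=\theta$.
\end{proof}

\end{document}
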